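\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,amsfonts}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Concentration of standing waves for almost mass critical nonlinear Schr\"odinger equations with arbitrary trapping potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the standing waves of
\[
i\psi_t=-\Delta\psi+V(x)\psi-a|\psi|^q\psi\quad\text{in }\R\times\R^2
\]
that minimize the energy at unit mass. Guo, Zeng and Zhou proved that, for $a>a^*$ and $V\in C^1$, they concentrate along subsequences $q\nearrow2$ at a minimum point of $V$. They identified this point when $V$ has finitely many zeros of power type. We treat measurable traps of any shape. We find the second term of the energy, with a sharp remainder whose constant is independent of $V$, $a$ and $q$. We also show that the concentration point asymptotically minimizes one function of position, defined by a linear problem. The method covers every limit $q\to2$ with $\liminf a\ge a^*$ and gives explicit blow-up rates at $a=a^*$. For continuous traps, the possible sets of concentration points are exactly the nonempty, compact, nowhere dense sets.
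\end{abstract}

\section{Introduction}

This paper is about where, and at what scale, standing waves of
\begin{equation}\label{nls}
i\psi_t=-\Delta\psi+V(x)\psi-a|\psi|^q\psi\quad\text{in }\R\times\R^2
\end{equation}
concentrate when $q\le 2$ is close to the mass critical exponent $2$. Here $a>0$. For $q=2$, (\ref{nls}) is the Gross--Pitaevskii equation of an attractive Bose--Einstein condensate. The standing waves in question have the form $e^{i\lambda t}u(x)$, where $u$ is a minimizer for
\begin{equation}\label{d}
d_a(q):=\inf\{E_q(u):u\in\cH,\ \|u\|_2=1\},
\end{equation}
with
\[
E_q(u):=\int\big(|\nabla u|^2+Vu^2\big)-\frac{2a}{q+2}\int|u|^{q+2},\qquad
\cH:=\Big\{u\in H^1(\R^2):\int Vu^2<\infty\Big\}.
\]
Functions are real valued, and integrals are over $\R^2$ unless indicated otherwise. Our standing assumption is
\begin{itemize}
\item[(V)] $V:\R^2\to[0,\infty]$ is measurable, $V(x)\to\infty$ as $|x|\to\infty$, and the infimum of the mean values of $V$ over all discs is $0$.
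\end{itemize}
For $V\in L^1_{\rm loc}$ the last condition is just the normalization $\operatorname{ess\,inf}V=0$. The value $+\infty$ allows hard walls. Let $Q$ be the positive radial solution of $-\Delta Q+Q=Q^3$ in $H^1(\R^2)$, and let $a^*=\|Q\|_2^2$. Since $\cH$ embeds compactly in $L^p$ for $2\le p<\infty$, problem (\ref{d}) has a non-negative minimizer if $q<2$, and also if $q=2$ and $a<a^*$.

For $q=2$ and $a\nearrow a^*$, the concentration point was found by Guo and Seiringer \cite{GS} for wells of power type. Later work treats a ring \cite{GZZ2}, homogeneous wells \cite{GLW}, H\"older continuous wells with a flat bottom \cite{GWZZ}, and recently a ring in a bounded domain \cite{YTZ}. The limit $a\to\infty$ with $q<2$ fixed is studied in \cite{M,LZ}.

To describe what is known as $q\nearrow2$, let $\phi_q$ be the positive radial solution of $-\Delta\phi+\frac2q\phi=\frac2q\phi^{q+1}$ in $H^1(\R^2)$. From now on $t>0$ denotes a scale. Set
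\[
a_q^*=\|\phi_q\|_2^q,\qquad \Phi_q=\frac{\phi_q}{\|\phi_q\|_2},\qquad
\Phi_{t,z}(x)=t\,\Phi_q(t(x-z)),\qquad u^{t,z}(y)=\frac1t\,u\Big(z+\frac yt\Big).
\]
For $\|u\|_2=1$, the sharp Gagliardo--Nirenberg inequality \cite{W,K} reads
\begin{equation}\label{GN}
t(u):=\Big(\frac{2a_q^*}{q+2}\int|u|^{q+2}\Big)^{1/q}\le\|\nabla u\|_2,
\end{equation}
with equality exactly for $u=\pm\Phi_{t,z}$. Without the potential, the energy of $\Phi_{t,z}$ is
\[
g(t):=t^2-\frac a{a_q^*}\,t^q .
\]
For $q<2$ the minimum energy without potential is therefore
\[
\tilde d_a(q)=\min g=g(\tau_q),\qquad \tau_q=\Big(\frac{qa}{2a_q^*}\Big)^{\frac1{2-q}} .
\]
Guo, Zeng and Zhou \cite{GZZ} considered a fixed $a>a^*$ and a trap $V\in C^1$. They proved that $d_a(q)-\tilde d_a(q)\to0$ as $q\nearrow2$ and that, along subsequences, non-negative minimizers $u_q$ satisfy
\begin{equation}\label{limit}
\varepsilon_qu_q(z_q+\varepsilon_qx)\to\frac{1}{\sqrt e\,\|Q\|_2}Q\Big(\frac{x}{\sqrt e}\Big)\quad\text{in }H^1(\R^2),
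\qquad \varepsilon_q=\Big(\frac a{a_q^*}\Big)^{-\frac1{2-q}} .
\end{equation}
Here $z_q$ tends to a zero of $V$. If $V$ has finitely many zeros, each of power type, they showed that a flattest one is chosen. Zeng \cite{Z} let $a$ vary with $q$, and proved compactness when $\lim a<a^*$ and blow-up when $\lim a\ge a^*$.

As far as we know, every earlier result that identifies the concentration point is tied to a particular class of wells. We show that one rule holds for all of them. Define
\begin{equation}\label{W}
W_q(t,z):=\min_{v\in\cH}\int\Big(|\nabla(v-\Phi_{t,z})|^2+\frac{2t^2}q\,(v-\Phi_{t,z})^2+Vv^2\Big).
\end{equation}
This quadratic problem does not involve $a$. Its value is the cost of placing a soliton of scale $t$ at $z$ when the soliton may bend away from the potential. Put
\[
\omega_q(t):=\inf_{z\in\R^2}W_q(t,z),\qquad \kappa_q(t):=\frac{\omega_q(t)}{t^2},\qquad
\epsilon_q(s):=s^{q/2}(1+|\log s|)^2 .
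\]
Our main result is the following.

\begin{thm}\label{thm1}
There are absolute constants $c_0,C>0$ with the following property. Let $V$ satisfy {\rm(V)}, let $1\le q<2$ and $a>0$, and write
\[
\tau=\tau_q,\qquad \omega=\omega_q(\tau),\qquad \kappa=\kappa_q(\tau),\qquad \cR=\frac{\epsilon_q(\kappa)}{2-q}.
\]
If $\cR\le c_0$, then
\begin{equation}\label{main1}
\big|d_a(q)-\tilde d_a(q)-\omega\big|\le C\cR\,\omega ,
\end{equation}
and every non-negative minimizer $u$ of (\ref{d}) has a center $z\in\R^2$ such that
\begin{equation}\label{main2}
W_q(\tau,z)\le(1+C\cR)\,\omega,\qquad
\|u^{\tau,z}-\Phi_q\|_{H^1}^2\le C\kappa\Big(1+\frac{\cR}{2-q}\Big).
\end{equation}
The remainder in (\ref{main1}) is sharp: there are a potential $V$ and couplings $a=a(q)$ such that, as $q\nearrow2$, $\cR\to0$ and the left side of (\ref{main1}) is at least a fixed positive multiple of $\cR\,\omega$.
\end{thm}

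The error is relative to $\omega$, so the theorem is informative however small $\omega$ is. In the setting of \cite{GZZ} its hypothesis holds automatically, and the rule can be made explicit. Let
\[
\rho(z):=\dist(z,\operatorname{supp}V),\qquad r_*:=\max_{\R^2}\rho ,
\]
where $\operatorname{supp}$ is the essential support. Thus $r_*\ge0$ is the radius of the largest disc on which $V$ vanishes.

\begin{thm}\label{thm2}
Fix $a>a^*$ and $V$ satisfying {\rm(V)}. Then $\cR=O(\tau_q^{-2}\log^3\tau_q)\to0$ as $q\nearrow2$. Let $u_q$ be any non-negative minimizers, with centers $z_q$ as in Theorem \ref{thm1}.
\begin{itemize}
\item[\rm(i)] The limit (\ref{limit}) holds for the whole family. The centers stay bounded, and $V$ has essential infimum $0$ on every neighborhood of each of their limit points.
\item[\rm(ii)] Suppose $V\in L^\infty_{\rm loc}$. Fix $M$ large enough, depending only on $V$, and let
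\[
\overline W_q(t,z):=\int\min\{V,M\}\,\Phi_{t,z}^2 .
\]
Then both $d_a(q)-\tilde d_a(q)$ and $\overline W_q(\tau_q,z_q)$ are equal to
\[
\big(1+O(\tau_q^{-2}\log^3\tau_q)\big)\,\inf_{z\in\R^2}\overline W_q(\tau_q,z).
\]
\item[\rm(iii)] $\rho(z_q)\to r_*$ and $\log\big(d_a(q)-\tilde d_a(q)\big)=-(2r_*+o(1))\,\tau_q$.
\end{itemize}
\end{thm}

Since $\tau_q$ grows exponentially in $1/(2-q)$, the relative error in (ii) is exponentially small. The truncation at $M$ is needed because $\int V\Phi_{t,z}^2$ may diverge.

One may ask whether the passage to a subsequence in \cite{GZZ} is needed for the convergence of $z_q$. It is, and the next result says exactly how badly convergence can fail.

\begin{thm}\label{thm3}
Fix $a>a^*$. If $V:\R^2\to[0,\infty)$ is continuous and satisfies {\rm(V)}, then the set of limit points of $z_q$ as $q\nearrow2$ is nonempty, compact and nowhere dense. Conversely, for every nonempty, compact, nowhere dense $K\subset\R^2$ there is $V\in C^\infty(\R^2)$ satisfying {\rm(V)}, with $V^{-1}(0)=K$, such that for every choice of minimizers the set of limit points is $K$.
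\end{thm}

We turn to the whole range of couplings. Call a sequence $(a_k,q_k)$ \emph{critical} if $1\le q_k\le2$, $q_k\to2$, $\liminf a_k\ge a^*$, and $a_k<a^*$ whenever $q_k=2$. If instead $\limsup a_k<a^*$, then (\ref{GN}) shows that minimizers stay bounded in $H^1$. Along a critical sequence the potential may select the scale as well as the position. In the next statement $g$, $W$, $\omega$ and $\kappa$ are taken at $(a_k,q_k)$.

\begin{thm}\label{thm4}
Let $V$ satisfy {\rm(V)}, let $(a_k,q_k)$ be critical, let $u_k$ be non-negative minimizers, and put $t_k=t(u_k)$. Then $t_k\to\infty$ and $\omega(t_k)\to0$. There is a bounded sequence $z_k$ with $\rho(z_k)\to r_*$ such that
\begin{equation}\label{crit1}
\|u_k^{t_k,z_k}-\Phi_{q_k}\|_{H^1}^2\le C\kappa(t_k),
\end{equation}
and such that both $d_{a_k}(q_k)-g(t_k)$ and $W(t_k,z_k)$ are equal to
\begin{equation}\label{crit2}
\big(1+O(\epsilon_{q_k}(\kappa(t_k)))\big)\,\omega(t_k).
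\end{equation}
Moreover, $(t_k,z_k)$ asymptotically minimizes $g+W$ in the following sense. Let
\[
g_k^*=\inf_{t\ge1}g(t),\qquad \delta_k=\inf_{t\ge1,\ z\in\R^2}\big(g(t)+W(t,z)\big)-g_k^* .
\]
Then $0<\delta_k\to0$, and both $d_{a_k}(q_k)$ and $g(t_k)+W(t_k,z_k)$ are equal to $g_k^*+(1+o(1))\delta_k$.
\end{thm}

We write $f\sim h$ when $f/h\to1$. Note that $\|\nabla u_k\|_2\sim t_k$ by (\ref{crit1}).

\begin{cor}\label{cor}
Keep the notation of Theorem \ref{thm4}, and write $\sigma=2-q_k$.
\begin{itemize}
\item[\rm(i)] Let $V:\R^2\to[0,\infty)$ be continuous with finitely many zeros $x_i$. Suppose that, for some $p>0$, the limits $\lambda_i=\lim_{x\to x_i}V(x)/|x-x_i|^p$ exist in $(0,\infty]$, and that $\lambda=\min\lambda_i<\infty$. Put $\Lambda=\frac{\lambda}{a^*}\int|x|^pQ^2$, and let $\theta_k$ be the unique positive root of
\begin{equation}\label{theta}
2\theta^2-\frac{q_ka_k}{a^*_{q_k}}\,\theta^{q_k}=p\Lambda\theta^{-p}.
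\end{equation}
Then $t_k\sim\theta_k$ and $t_k\dist(z_k,\{x_i:\lambda_i=\lambda\})\to0$. If $a_k\equiv a^*$, then
\[
t_k\sim\Big(\frac{p(p+2)\Lambda}{2\sigma|\log\sigma|}\Big)^{\frac1{p+2}},\qquad
d_{a^*}(q_k)\sim\Big(1+\frac p2\Big)\Lambda\,t_k^{-p}.
\]
\item[\rm(ii)] If $r_*>0$ and $a_k\equiv a^*$, then
\[
t_k\sim\frac{|\log\sigma|}{2r_*},\qquad
d_{a^*}(q_k)\sim\frac{\sigma\,|\log\sigma|^2\,\log|\log\sigma|}{4r_*^2}.
\]
\end{itemize}
\end{cor}

Equation (\ref{theta}) contains the rate of \cite{GS}, for $q_k\equiv2$, and that of \cite{GZZ}, for $a_k\equiv a>a^*$, and it describes the transition between them.

\begin{rem}
For $V\in C^1$, the center used in \cite{GZZ} is the unique maximum point of $u_q$. Since (\ref{limit}) holds with both centers, they differ by $o(\varepsilon_q)$. For rough $V$ we make no claim about maximum points. We also do not discuss uniqueness of minimizers, and Theorem \ref{thm1} does not choose between two locations whose values of $W_q$ agree up to a factor $1+O(\cR)$.
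\end{rem}

Several ingredients come from earlier work. When $V$ is $0$ in a domain and $+\infty$ outside it, the minimizer in (\ref{W}) is the projection of the soliton used by Ni and Wei \cite{NW}. Selection of the center of a largest inscribed disc is known in their problem, in the semiclassical problem \cite{LW}, and for $q=2$ under the assumptions of \cite{GWZZ}. For homogeneous wells, the convolution of $V$ with the soliton density appears in \cite{GS,GLW}. Our lower bound uses the stability argument of Bianchi and Egnell \cite{BE}; see \cite{CFL} for the Gagliardo--Nirenberg inequality and \cite{YTZ} for a recent use in locating the concentration point. The additional idea here is to expand the energy around the minimizer of (\ref{W}), rather than around the soliton. A comparison principle then shows that all neglected terms are nearly quadratic in $W_q/t^2$, whatever the potential.

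Section 2 computes the least energy at a fixed scale (Theorem \ref{thmE}). Section 3 derives from it all the results stated above.

\section{Energy Estimates}

In this section $1\le q\le2$, and the constants $c,C,c_1$ are absolute. We write $f\asymp h$ if $cf\le h\le Cf$. Set
\[
\mu=\frac2q,\qquad \Phi=\Phi_q,\qquad m=\mu a_q^*\Phi^q,\qquad (h,k)_*=\int(\nabla h\cdot\nabla k+\mu hk),
\]
and let $\|\cdot\|_*$ be the corresponding norm. Then
\begin{equation}\label{Phi}
-\Delta\Phi+\mu\Phi=m\Phi,\qquad \|\Phi\|_2=\|\nabla\Phi\|_2=1 .
\end{equation}
We use three standard facts. They are uniform in $q\in[1,2]$, since $\Phi_q$ depends continuously on $q$ in $H^1$.

First, $\Phi$ is radially decreasing, and by \cite{GNN} and the radial equation
\begin{equation}\label{decay}
\Phi\asymp(1+|y|)^{-1/2}e^{-\sqrt\mu|y|},\qquad |\nabla\Phi|+|D^2\Phi|\le C\Phi,\qquad -\Phi'(r)\ge c\,\Phi(r)\quad(r\ge1).
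\end{equation}

Second, the operator $-\Delta+\mu-(q+1)m$ has exactly one negative eigenvalue, and its kernel is spanned by $\partial_1\Phi$ and $\partial_2\Phi$; see \cite{K,CGNT}. Write $Y_0=\Phi$ and $Y_j=\partial_j\Phi$ for $j=1,2$. These are eigenfunctions of the compact operator $(-\Delta+\mu)^{-1}m$, with eigenvalues $1,\frac1{q+1},\frac1{q+1}$, and all its other eigenvalues are less than $\frac1{q+1}$. Hence
\begin{equation}\label{coer}
(q+1)\int mk^2\le(1-c)\|k\|_*^2+C\sum_{j=0}^2\Big(\int mY_jk\Big)^2\qquad(k\in H^1).
\end{equation}

Third, by concentration compactness \cite{L} and the equality case of (\ref{GN}),
\begin{equation}\label{comp}
w\ge0,\quad\|w\|_2=t(w)=1,\quad \|\nabla w\|_2\to1\quad\Longrightarrow\quad\inf_{y\in\R^2}\|w(\cdot+y)-\Phi\|_*\to0 .
\end{equation}

For $\|u\|_2=1$ we split the energy as
\begin{equation}\label{split}
E_q(u)=g(t(u))+D(u),\qquad D(u):=\|\nabla u\|_2^2-t(u)^2+\int Vu^2\ge0 .
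\end{equation}
Only $g$ depends on $a$. Our aim is to show that the least value of $D(u)$ subject to $t(u)=t$ is close to $\omega_q(t)$.

Given $t$ and $z$, put $U(y)=t^{-2}V(z+y/t)$ and $\cH_U=\{w\in H^1:\int Uw^2<\infty\}$. Rescaling (\ref{W}) gives
\begin{equation}\label{nu}
\nu:=\frac{W_q(t,z)}{t^2}=\min_{w\in\cH_U}\Big\{\|w-\Phi\|_*^2+\int Uw^2\Big\}>0 .
\end{equation}
Let $v$ be the unique minimizer, and let $h_0=v-\Phi$.

\begin{lem}\label{lem1}
We have $0\le v\le\Phi$, and $(h_0,k)_*\le0$ for all $0\le k\in H^1$. Moreover,
\begin{equation}\label{L1}
\nu=-(h_0,\Phi)_*=\int m\Phi|h_0| ,
\end{equation}
and for every $w\in\cH_U$,
\begin{equation}\label{pyth}
\|w-\Phi\|_*^2+\int Uw^2=\nu+\|w-v\|_*^2+\int U(w-v)^2 .
\end{equation}
\end{lem}

\noindent{\bf Proof.} For $f=f^+-f^-\in H^1$, (\ref{Phi}) gives
\[
\|f-\Phi\|_*^2=\|f^+-\Phi\|_*^2+\|f^-\|_*^2+2\int m\Phi f^-\ge\|f^+-\Phi\|_*^2 .
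\]
Taking $f=v$ shows that $v\ge0$. For $k\ge0$ and $s>0$, the competitor $(v-sk)^+$ lies between $0$ and $v$. Hence $\|h_0\|_*\le\|h_0-sk\|_*$, and so $(h_0,k)_*\le0$. The choice $k=h_0^+$ gives $h_0\le0$.

The Euler--Lagrange equation is $(h_0,k)_*+\int Uvk=0$ for $k\in\cH_U$. With $k=w-v$ it gives (\ref{pyth}). With $k=v$ it gives $\nu=(h_0,h_0-v)_*=-(h_0,\Phi)_*$, and (\ref{L1}) follows from (\ref{Phi}). \qed\\

The $H^1$ norm of $h_0$ can be as large as $\nu^{1/2}$. The next lemma shows that $h_0$ is much smaller where the nonlinearity acts.

\begin{lem}\label{lem2}
If $\nu$ is small enough, then
\[
\int\Phi|h_0|\le C\nu(1+|\log\nu|),\qquad \int\Phi^qh_0^2\le C\nu\,\epsilon_q(\nu).
\]
\end{lem}

\noindent{\bf Proof.} Let $0\le f\in L^2$ and $\zeta=(-\Delta+\mu)^{-1}f$. We claim that, for $A>0$,
\begin{equation}\label{dom}
\zeta\le A\Phi\ \text{ on }\{f>0\}\quad\Longrightarrow\quad\int f|h_0|\le A\nu .
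\end{equation}
Indeed, $\|(\zeta-A\Phi)^+\|_*^2=\int(f-Am\Phi)(\zeta-A\Phi)^+\le0$, so $\zeta\le A\Phi$ everywhere. Lemma \ref{lem1} then gives $\int f|h_0|=-(h_0,\zeta)_*\le-A(h_0,\Phi)_*=A\nu$.

Define $R$ by $\Phi(R)^2=\nu$. By (\ref{decay}), $1\le R\le C(1+|\log\nu|)$. Since $|h_0|\le\Phi$, (\ref{decay}) also gives
\[
\int_{|y|>R}\Phi|h_0|\le CR\nu,\qquad \int_{|y|>R}\Phi^qh_0^2\le CR\nu^{1+q/2}.
\]
It remains to treat $B_R$. By (\ref{Phi}),
\[
(-\Delta+\mu)(2\Phi-y\cdot\nabla\Phi)=2\mu\Phi-y\cdot\nabla(m\Phi)\ge2\mu\Phi .
\]
For $f=\Phi\,1_{B_R}$ we thus have $\zeta\le(2\Phi-y\cdot\nabla\Phi)/(2\mu)\le CR\Phi$ on $B_R$. Hence $\int_{B_R}\Phi|h_0|\le CR\nu$ by (\ref{dom}).

Next let $f\ge0$ be supported in a unit disc $B_1(x)$, with $\|f\|_2=1$. Since $H^2(\R^2)\subset L^\infty$, we have $\zeta\le C\le C\Phi/\Phi(x)$ on $B_1(x)$. By (\ref{dom}) and duality, $\int_{B_1(x)}\Phi^2h_0^2\le C\nu^2$. Covering $B_R$ by $CR^2$ unit discs, we obtain
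\[
\int_{B_R}\Phi^qh_0^2\le\Phi(R)^{q-2}\int_{B_R}\Phi^2h_0^2\le CR^2\nu^{1+q/2}.
\]
This proves the lemma. \qed\\

Below we use that $\epsilon_q$ is increasing on $(0,e^{-3})$ and that $\epsilon_q(2s)\le C\epsilon_q(s)$.

\begin{thm}\label{thmE}
There is $c_1>0$ such that the following hold for all $t>0$.
\begin{itemize}
\item[\rm(i)] If $\nu=W_q(t,z)/t^2\le c_1$, there is $u\in\cH$ with $\|u\|_2=1$, $t(u)=t$ and
\[
D(u)\le(1+C\epsilon_q(\nu))\,W_q(t,z).
\]
In particular, whenever $\kappa_q(t)<c_1$,
\begin{equation}\label{upper}
d_a(q)\le g(t)+\big(1+C\epsilon_q(\kappa_q(t))\big)\,\omega_q(t).
\end{equation}
\item[\rm(ii)] If $0\le u\in\cH$, $\|u\|_2=1$, $t(u)=t$ and $\cD:=D(u)/t^2\le c_1$, there is $z\in\R^2$ with
\[
W_q(t,z)\le(1+C\epsilon_q(\cD))\,D(u)\le2D(u),\qquad \|u^{t,z}-\Phi\|_*^2\le C\cD .
\]
\end{itemize}
\end{thm}

\noindent{\bf Proof.} Let $\|u\|_2=1$ and $t(u)=t$. For a given $z$ write
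\[
w=u^{t,z}=\Phi+h=v+k,\qquad\text{so that}\qquad h=h_0+k .
\]
Then $\|w\|_2=t(w)=1$ and $\cD=D(u)/t^2=\|\nabla w\|_2^2-1+\int Uw^2$. Define
\[
N(h)=\frac{2\mu a_q^*}{q+2}\Big(|\Phi+h|^{q+2}-\Phi^{q+2}-(q+2)\Phi^{q+1}h\Big).
\]
Taylor's formula gives
\begin{equation}\label{N}
0\le N(h)\le(q+1)\mu a_q^*(\Phi+|h|)^qh^2 .
\end{equation}
The constraints $t(w)=1$ and $\|w\|_2=1$ give, respectively,
\begin{equation}\label{constr}
2\int m\Phi h=-\int N(h),\qquad \|\nabla w\|_2^2-1=\|h\|_*^2+2\int m\Phi h .
\end{equation}
Together with (\ref{pyth}) this yields the exact identity
\begin{equation}\label{exact}
\cD=\nu+\|k\|_*^2+\int Uk^2-\int N(h).
\end{equation}

(i) We look for $w$ of the form $(1+\alpha+\beta\Phi^q)v$. Consider the map $(\alpha,\beta)\mapsto(\|w\|_2^2,\int|w|^{q+2})$. Its second derivatives are bounded near the origin. By Lemma \ref{lem2}, its value and its derivative at the origin differ by at most $C\nu(1+|\log\nu|)$ from those obtained with $\Phi$ in place of $v$. In that case the Jacobian is
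\[
2(q+2)\Big[\int\Phi^2\int\Phi^{2q+2}-\Big(\int\Phi^{q+2}\Big)^2\Big]\ge c,
\]
by the strict Cauchy--Schwarz inequality. The inverse function theorem therefore gives $\alpha,\beta=O(\nu(1+|\log\nu|))$ for which $\|w\|_2=t(w)=1$. For $k=(\alpha+\beta\Phi^q)v$ we have
\[
\|k\|_*^2+\int Uk^2\le C\nu^2(1+|\log\nu|)^2\le C\nu\epsilon_q(\nu).
\]
Since $N\ge0$, (\ref{exact}) gives the claim. Letting $W_q(t,z)\to\omega_q(t)$ and using (\ref{split}), we obtain (\ref{upper}).

(ii) Choose $z$ to minimize $\|u^{t,z}-\Phi\|_*$. By (\ref{comp}) the minimum is attained, and it is as small as we wish if $c_1$ is small. Minimality gives $(h,\partial_j\Phi)_*=0$, that is, $\int mY_jh=0$ for $j=1,2$. Also
\[
\nu\le\|h\|_*^2+\cD,\qquad \|k\|_*\le\|h\|_*+\nu^{1/2},
\]
so $\nu$ and $\|k\|_*$ are small too.

By (\ref{N}) and (\ref{constr}), $|\int mY_0h|\le C\|h\|_*^2\le C(\nu+\|k\|_*^2)$. By (\ref{L1}) and $|Y_j|\le C\Phi$, we have $|\int mY_jh_0|\le C\nu$. Hence
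\begin{equation}\label{orth}
\Big|\int mY_jk\Big|\le C(\nu+\|k\|_*^2),\qquad j=0,1,2 .
\end{equation}
Since $|h_0|\le\Phi$, (\ref{N}) and Young's inequality give, for each $s>0$,
\[
N(h_0+k)\le(1+s)(q+1)mk^2+C_s\big(\Phi^qh_0^2+|k|^{q+2}\big).
\]
Fix $s$ small compared with the constant $c$ in (\ref{coer}). Using (\ref{coer}), (\ref{orth}), Lemma \ref{lem2} and the smallness of $\|k\|_*$, we find
\[
\int N(h)\le(1-c)\|k\|_*^2+C\nu\epsilon_q(\nu)
\]
with a new constant $c>0$. Now (\ref{exact}) gives
\[
\cD\ge\nu\big(1-C\epsilon_q(\nu)\big)+c\|k\|_*^2 .
\]
Thus $\nu\le2\cD$, and then $\nu\le(1+C\epsilon_q(\cD))\cD$. Finally, $\|h\|_*^2\le2\nu+2\|k\|_*^2\le C\cD$. \qed\\

We also need to know how $W_q$ changes with the scale.

\begin{lem}\label{lem4}
Let $\frac12\le s\le2$, $\gamma=|s-1|$, $R\ge1$ and $\gamma R\le1$. Then
\[
W_q(st,z)^{1/2}\le(1+C\gamma R)\,W_q(t,z)^{1/2}+C\gamma t\,e^{-R/4}.
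\]
\end{lem}

\noindent{\bf Proof.} Put $\Phi^s(y)=s\Phi(sy)$. In the variables of (\ref{nu}),
\[
\frac{W_q(st,z)}{t^2}=\min_{w\in\cH_U}\int\Big(|\nabla(w-\Phi^s)|^2+\mu s^2(w-\Phi^s)^2+Uw^2\Big).
\]
Let $\chi$ be a standard cutoff, equal to $1$ on $B_R$ and to $0$ outside $B_{2R}$, and let $b=1+\chi(\Phi^s/\Phi-1)$. By (\ref{decay}), the first and second derivatives of $\log\Phi$ are bounded, so $\|b-1\|_{W^{1,\infty}}\le C\gamma R$. We test with $w=bv$. Then
\[
w-\Phi^s=bh_0+(1-\chi)(\Phi-\Phi^s),\qquad \|(1-\chi)(\Phi-\Phi^s)\|_*\le C\gamma e^{-R/4},
\]
and $\|bh_0\|_*^2+\int Ub^2v^2\le(1+C\gamma R)^2\nu$. The triangle inequality completes the proof. \qed

\section{Concentration and Selection}

\noindent{\bf Proof of Theorem \ref{thm1}.} Write $\sigma=2-q$ and $L=1+|\log\kappa|$. Then $\epsilon_q(\kappa)=\sigma\cR$. If $c_0$ is small, then $\kappa$ is small and $\kappa L^2/\sigma\le\cR$.\\

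\noindent{\em Step 1: A first bound on the scale.} Let $u$ be a non-negative minimizer, $t=t(u)$ and $\gamma=|t/\tau-1|$. By (\ref{split}) and (\ref{upper}),
\begin{equation}\label{s1}
g(t)-g(\tau)+D(u)=d_a(q)-\tilde d_a(q)\le(1+C\sigma\cR)\,\omega\le2\omega .
\end{equation}
Since
\begin{equation}\label{gprime}
\frac{d}{ds}g(s\tau)=2\tau^2s(1-s^{-\sigma}),
\end{equation}
we have $g(t)-g(\tau)\ge c\sigma\tau^2\min\{\gamma^2,1\}$. Hence $\gamma^2\le C\kappa/\sigma$, and $\gamma L\le C\cR^{1/2}$ is small. Also $D(u)/t^2\le C\kappa$.\\

\noindent{\em Step 2: Proof of (\ref{main1}) and (\ref{main2}).} Theorem \ref{thmE}(ii) provides $z$ with
\[
W_q(t,z)\le D(u)+C\sigma\cR\,\omega\le4\omega,\qquad\|u^{t,z}-\Phi\|_*^2\le C\kappa .
\]
Apply Lemma \ref{lem4} with $s=\tau/t$ and $R=2L$, so that $te^{-R/4}\le2\omega^{1/2}$. We obtain $W_q(\tau,z)\le W_q(t,z)+C\gamma L\omega$. Therefore
\begin{align*}
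d_a(q)-\tilde d_a(q)&\ge c\sigma\tau^2\gamma^2+W_q(\tau,z)-C\gamma L\omega-C\cR\,\omega\\
&\ge\frac c2\,\sigma\tau^2\gamma^2+W_q(\tau,z)-C\cR\,\omega .
\end{align*}
In the second line we used Young's inequality and $L^2\omega^2/(\sigma\tau^2)\le\cR\,\omega$. Compare this with (\ref{s1}) and recall that $W_q(\tau,z)\ge\omega$. We get (\ref{main1}), the first inequality in (\ref{main2}), and $\gamma^2\le C\cR\kappa/\sigma$. The second inequality in (\ref{main2}) follows from
\[
\|u^{\tau,z}-\Phi\|_*\le C\|u^{t,z}-\Phi\|_*+C\gamma .
\]

\noindent{\em Step 3: Sharpness.} Let $V=0$ in the unit disc and $V=\infty$ outside it. Choose $a=a(q)$ so that $\tau=1/\sigma$. Since
\[
\|v-\Phi\|_*^2=\|v\|_*^2-2\int m\Phi v+\|\Phi\|_*^2,
\]
Schwarz symmetrization shows that $\omega_q(t)=W_q(t,0)$. For $z=0$ the minimizer in (\ref{nu}) is
\[
v=\Phi-\Phi(t)\,\frac{I_0(\sqrt\mu|y|)}{I_0(\sqrt\mu\,t)}\quad\text{in }B_t,
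\]
where $I_0$ is the modified Bessel function. The function $n(t)=\frac d{dt}\log I_0(\sqrt\mu\,t)$ satisfies $0<n<\sqrt\mu$ and $n'=\mu-n^2-n/t$. Hence
\[
\kappa_q(t)=\int_{|y|>t}\big(|\nabla\Phi|^2+\mu\Phi^2\big)+2\pi t\,n(t)\Phi(t)^2,\qquad
\kappa_q'(t)=-2\pi t\big(\Phi'(t)-n(t)\Phi(t)\big)^2 .
\]
By (\ref{decay}), $-\kappa_q'(t)\asymp\kappa_q(t)\asymp e^{-2\sqrt\mu\,t}$ for $t\ge1$.

As $q\nearrow2$, it follows that $L\asymp\tau$, $\kappa^{q/2}\asymp\kappa$ and $\cR\asymp\omega/\sigma\to0$. It also follows that $\omega_q(\tau+s)\le(1-cs)\omega$ for $0\le s\le1$. By (\ref{gprime}), $g(\tau+s)-g(\tau)\le C\sigma s^2$. Thus (\ref{upper}) gives
\[
d_a(q)-\tilde d_a(q)\le C\sigma s^2+(1-cs)(1+C\sigma\cR)\,\omega .
\]
Take $s$ to be a small fixed multiple of $\omega/\sigma$. For $q$ near $2$ we get $d_a(q)-\tilde d_a(q)\le(1-c\cR)\omega$ with a new $c>0$. \qed\\

From now on $V$ is fixed, and constants may depend on it. Choose $R_0$ such that $V\ge1$ outside $B_{R_0}$. We record three bounds on $W_q$, valid for $1\le q\le2$ and $t\ge1$.

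For $v\in\cH$ and $s>0$ we have $\Phi_{t,z}^2\le(1+s)v^2+(1+s^{-1})(v-\Phi_{t,z})^2$. With $s=M/t^2$ this gives
\begin{equation}\label{Wlow}
\int\min\{V,M\}\,\Phi_{t,z}^2\le\Big(1+\frac M{t^2}\Big)W_q(t,z)\qquad(M>0).
\end{equation}
Every disc $B_{R_0+2}(z)$ contains a unit disc on which $V\ge1$, and $\Phi\ge ce^{-2|y|}$. So (\ref{Wlow}) implies
\begin{equation}\label{omlow}
\omega_q(t)\ge c\,e^{-4(R_0+2)t}.
\end{equation}
Finally, let $0\le\chi\le1$ be a Lipschitz cutoff equal to $1$ on $B_r(z)$. Testing (\ref{W}) with $\chi\Phi_{t,z}$ gives
\begin{equation}\label{Wup}
W_q(t,z)\le\int V\chi^2\Phi_{t,z}^2+C\big(1+\|\nabla\chi\|_\infty^2\big)\,t^2e^{-2rt}.
\end{equation}

\begin{lem}\label{lem5}
Let $V$ satisfy {\rm(V)}.
\begin{itemize}
\item[\rm(a)] $\omega_q(t)\to0$ as $t\to\infty$, uniformly in $q\in[1,2]$.
\item[\rm(b)] Let $q_k\to2$, $t_k\to\infty$ and $W_{q_k}(t_k,z_k)\le3\omega_{q_k}(t_k)$. Then $z_k$ is bounded, and $V$ has essential infimum $0$ on every neighborhood of each limit point. Moreover, $\rho(z_k)\to r_*$ and $\log\omega_{q_k}(t_k)=-(2r_*+o(1))t_k$.
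\item[\rm(c)] Let $V\in L^\infty_{\rm loc}$ and $M\ge\max\{1,\|V\|_{L^\infty(B_{3R_0+7})}\}$. As $t\to\infty$,
\[
W_q(t,z)=(1+O(t^{-2}))\,\overline W_q(t,z)
\]
uniformly for $|z|\le R_0+1$ and $q\in[1,2]$. Also $\omega_q(t)=(1+O(t^{-2}))\inf_z\overline W_q(t,z)$.
\end{itemize}
\end{lem}

\noindent{\bf Proof.} (a) Given $\eta>0$, take a disc on which the mean of $V$ is less than $\eta$. It contains a Lebesgue point $z$ with $V(z)<\eta$. Use (\ref{Wup}) with $\chi$ supported in that disc. Since $\Phi^2\le Ce^{-2|y|}$, the right side tends to $V(z)$, uniformly in $q$.

(b) By (a) and (\ref{Wlow}), $\int\min\{V,1\}\Phi_{t_k,z_k}^2\to0$. This gives the first two assertions.

Let $\eta>0$. The integral of $\min\{V,1\}$ over $B_{\rho(z)+\eta}(z)$ is positive and continuous in $z$, hence bounded below on compact sets. By (\ref{Wlow}), (\ref{decay}) and $\mu\to1$, and because $\eta$ is arbitrary,
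\[
\log W_{q_k}(t_k,z_k)\ge-(2\rho(z_k)+o(1))\,t_k .
\]
On the other hand, $\log\omega_{q_k}(t_k)\le-(2r_*-o(1))t_k$. For $r_*=0$ this follows from (a). For $r_*>0$, use (\ref{Wup}) at the center of a largest disc on which $V$ vanishes, with $\chi$ supported in this disc and $r$ close to $r_*$. Since $\rho\le r_*$, the two inequalities give the remaining assertions.

(c) Let $|z|\le R_0+1$. Use (\ref{Wup}) with $r=2R_0+5$ and $\chi$ supported in $B_{r+1}(z)$, where $V\le M$. By (\ref{omlow}),
\[
W_q(t,z)\le\overline W_q(t,z)+Ct^2e^{-2t}\,W_q(t,z).
\]
The opposite inequality is (\ref{Wlow}). For $|z|>R_0+1$ and large $t$, both $\overline W_q$ and $W_q$ exceed $\frac14$. By (a), such points do not affect the infima. \qed\\

\noindent{\bf Proof of Theorem \ref{thm2}.} We have $\tau_q^{2-q}\to a/a^*>1$. Hence $\tau_q\to\infty$, $(2-q)^{-1}=O(\log\tau_q)$ and $\tau_q^{-q}=O(\tau_q^{-2})$. By Lemma \ref{lem5}(a), $\kappa\le\tau_q^{-2}$ for $q$ near $2$. This gives the bound on $\cR$, and also $\cR/(2-q)\to0$.

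By (\ref{main2}), $u_q^{\tau_q,z_q}\to Q/\|Q\|_2$ in $H^1$. Since $\varepsilon_q\tau_q=(q/2)^{1/(2-q)}\to e^{-1/2}$, this is (\ref{limit}). The other statements follow from (\ref{main1}), (\ref{main2}) and Lemma \ref{lem5}(b),(c). \qed\\

\noindent{\bf Proof of Theorem \ref{thm3}.} Let $V$ be continuous. By Theorem \ref{thm2}, the set of limit points is nonempty, compact and contained in $V^{-1}(0)\cap\{\rho=r_*\}$. If $r_*=0$, then $V^{-1}(0)$ has empty interior. If $r_*>0$, then $\{\rho=r_*\}$ has empty interior, because $\rho$ decreases strictly along the segment to a nearest point of $\operatorname{supp}V$.

For the converse, we indicate the potential by a superscript. The minimizer in (\ref{W}) has $L^2$ norm at most $1$ by Lemma \ref{lem1}. Therefore
\begin{equation}\label{lip}
|W_q^V(t,z)-W_q^{V'}(t,z)|\le\|V-V'\|_\infty .
\end{equation}
Choose a sequence $x_n\in K$ that has every point of $K$ as a limit point. Let $V_0$ be a smooth trap with zero set $K$ that vanishes to infinite order on $K$, and let $\eta_0=1$. Fix $\chi\in C_c^\infty(B_2)$ with $0\le\chi\le1$ and $\{\chi=1\}=\overline{B_1}$.

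Suppose $V_{n-1}$ has the same properties as $V_0$, and that $\eta_{n-1}>0$ is given. Put $\chi_n=\chi((\cdot-x_n)/r_n)$. Since $V_{n-1}$ vanishes to infinite order at $x_n$, we may choose $r_n<1/n$ so that
\[
\|\chi_nV_{n-1}\|_{C^n}\le\eta_{n-1}/2 .
\]
The zero set of $\widetilde V_n=(1-\chi_n)V_{n-1}$ is $K\cup\overline{B_{r_n}(x_n)}$. As $K$ is nowhere dense, the interior of this set is $B_{r_n}(x_n)$. So $x_n$ is the only maximum point of $\rho$ for $\widetilde V_n$. By Lemma \ref{lem5}(b), there is $q_n\in(2-1/n,2)$ such that
\begin{equation}\label{gap}
\inf_{|z-x_n|\ge1/n}W^{V}_{q_n}(\tau_{q_n},z)>2\,\omega^{V}_{q_n}(\tau_{q_n})
\end{equation}
for $V=\widetilde V_n$. By (\ref{lip}), there is $\eta_n\in(0,\eta_{n-1}/2]$ such that (\ref{gap}) holds whenever $\|V-\widetilde V_n\|_\infty\le2\eta_n$. Set
\[
V_n=\widetilde V_n+s_n\chi_nV_{n-1},
\]
with $s_n\in(0,1)$ so small that $\|V_n-\widetilde V_n\|_\infty\le\eta_n$. Then $V_n$ is $V_{n-1}$ times a smooth positive function, so the induction continues.

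Since $\|V_n-V_{n-1}\|_{C^n}\le\eta_{n-1}/2$, the sequence converges to a smooth trap $V$, and $\|V-V_n\|_\infty\le\eta_n$. Each point outside $K$ is affected by only finitely many steps, so $V^{-1}(0)=K$. This $V$ satisfies (\ref{gap}) for every $n$. By (\ref{main2}), $|z_{q_n}-x_n|<1/n$ for all large $n$, whichever minimizers are chosen. Hence every point of $K$ is a limit point. By Theorem \ref{thm2}(i) there are no others. \qed\\

\noindent{\bf Proof of Theorem \ref{thm4}.} Since $g(t)\to\infty$ as $t\to\infty$, (\ref{omlow}) gives $\delta_k>0$. Fix $T>1$. Because $q_k\to2$ and $\liminf a_k/a^*_{q_k}\ge1$,
\begin{equation}\label{gT}
g(T)\le g(t)+o(1)\quad\text{uniformly for }0<t\le T .
\end{equation}
Thus $\inf_{t\ge T}g\le g_k^*+o(1)$, and $\limsup\delta_k\le\sup_{t\ge T,\,q\in[1,2]}\omega_q(t)$. Letting $T\to\infty$ and using Lemma \ref{lem5}(a), we get $\delta_k\to0$.

Choose $s_k\ge1$ with $g(s_k)+\omega(s_k)\le g_k^*+(1+1/k)\delta_k$. Then $\kappa(s_k)\le\omega(s_k)\le2\delta_k$, and (\ref{upper}) gives
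\begin{equation}\label{dk}
g(t_k)+D(u_k)=d_{a_k}(q_k)\le g_k^*+(1+o(1))\delta_k .
\end{equation}

Suppose that $t_k\le T$ along a subsequence. By (\ref{gT}) and (\ref{dk}), $D(u_k)\to0$. Then $u_k$ is bounded in $\cH$, so a subsequence converges in $L^p$, $2\le p<\infty$, to some $u$. The limit satisfies $\|u\|_2=1$, $\int Vu^2=0$, and $\|\nabla u\|_2\le t(u)$ with $q=2$. Thus $u$ is an optimizer of (\ref{GN}) and vanishes nowhere. This contradicts $\int Vu^2=0$. Hence $t_k\to\infty$, and so $\omega(t_k)\to0$.

By (\ref{upper}) at $t=t_k$,
\[
D(u_k)\le\big(1+C\epsilon_{q_k}(\kappa(t_k))\big)\,\omega(t_k).
\]
Theorem \ref{thmE}(ii) now provides $z_k$. Since $W(t_k,z_k)\ge\omega(t_k)$, we obtain (\ref{crit1}) and (\ref{crit2}). Lemma \ref{lem5}(b) shows that $z_k$ is bounded and $\rho(z_k)\to r_*$.

Finally, $g(t_k)\ge g_k^*$ for large $k$, so $D(u_k)\le2\delta_k$ by (\ref{dk}). Therefore
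\[
g_k^*+\delta_k\le g(t_k)+W(t_k,z_k)=d_{a_k}(q_k)+o(\delta_k).
\]
With (\ref{dk}), this proves the last assertion. \qed\\

\noindent{\bf Proof of Corollary \ref{cor}.} We write $q=q_k$, $\theta=\theta_k$ and $A=a_k/a^*_{q_k}$.

The best Gagliardo--Nirenberg constant $(q+2)/(2a_q^*)$ is a supremum of log-convex functions of $q\in(0,\infty)$. It is therefore locally Lipschitz. So if $a_k\equiv a^*$, then $A=1+O(\sigma)$, $\tau_q$ is bounded, and
\begin{equation}\label{gthr}
g(t)=t^2(1-At^{-\sigma})\sim\sigma t^2\log t\qquad\text{if }t\to\infty\text{ and }\sigma\log t\to0 .
\end{equation}

(i) We first evaluate $\omega$, arguing as in \cite{GS,GZZ}. Let $t\to\infty$ and $q\to2$. If $\lambda_i=\lambda$, dominated convergence gives $t^p\,\overline W_q(t,x_i)\to\Lambda$. If $z\to x_j$ and $t(z-x_j)\to\xi$, Fatou's lemma gives
\[
\liminf t^p\,\overline W_q(t,z)\ge\frac{\lambda_j}{a^*}\int|y+\xi|^pQ^2 ,
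\]
and the left side is infinite if $t|z-x_j|\to\infty$. Since $Q$ is radial and strictly decreasing, the integral is minimal only at $\xi=0$. By Lemma \ref{lem5}, $\omega_q(t)\sim\Lambda t^{-p}$. Then (\ref{crit2}) gives the assertion about $z_k$.

Let $f(t)=g(t)+\Lambda t^{-p}$. The function
\[
t^{1-q}f'(t)=2t^\sigma-qA-p\Lambda t^{-p-q}
\]
is strictly increasing and changes sign. Its zero is the root $\theta$ of (\ref{theta}), and $\theta\to\infty$ because $\liminf qA\ge2$. For $r>0$,
\[
(r\theta)^{1-q}f'(r\theta)=2\theta^\sigma(r^\sigma-1)+p\Lambda\theta^{-p-q}(1-r^{-p-q}).
\]
The first term on the right is $\ge0$ for $r\ge1$ and $\le0$ for $r\le1$. Integrating from $1$ to $s=t_k/\theta$, we get
\[
f(t_k)-f(\theta)\ge\Lambda\theta^{-p}\Big[\frac pq(s^q-1)+s^{-p}-1\Big].
\]
By (\ref{crit2}), and by (\ref{upper}) at $t=\theta$, the left side is at most $o(1)\,\theta^{-p}(1+s^{-p})$. The bracket is positive for $s\ne1$, behaves like $s^{-p}$ as $s\to0$, and tends to infinity as $s\to\infty$. Hence $s\to1$, and
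\[
d_{a_k}(q_k)=g(\theta)+(1+o(1))\Lambda\theta^{-p}.
\]

Now let $a_k\equiv a^*$. Then $2\theta^\sigma=qA+p\Lambda\theta^{-p-q}\to2$, so $\sigma\log\theta\to0$. Equation (\ref{theta}) becomes $2\sigma\theta^{p+2}\log\theta\sim p\Lambda$. It follows that $(p+2)\log\theta\sim|\log\sigma|$, which gives the stated rate. By (\ref{gthr}), $g(\theta)\sim\frac p2\Lambda\theta^{-p}$, which gives the energy.

(ii) Fix $\eta>0$ and let $T=(1+\eta)|\log\sigma|/(2r_*)$. By Lemma \ref{lem5}(b), $\omega(T)=\sigma^{1+\eta+o(1)}$. Thus (\ref{upper}) and (\ref{gthr}) give
\[
g(t_k)\le d_{a^*}(q_k)\le(1+o(1))\,g(T)=\sigma^{1+o(1)} .
\]
Since $g$ increases on $[\tau_q,\infty)$, (\ref{gthr}) shows that $t_k\le(1+o(1))T$. Then $g(t_k)>0$ by (\ref{gthr}), so (\ref{crit2}) gives $\omega(t_k)\le2d_{a^*}(q_k)\le\sigma^{1+o(1)}$. By Lemma \ref{lem5}(b), $t_k\ge(1-o(1))|\log\sigma|/(2r_*)$. As $\eta$ is arbitrary, we obtain the rate. The last display and (\ref{gthr}) then give the energy. \qed

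\end{document}
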